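\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\bOL{\beta_{\mathrm{OL}}}
\def\bC{\beta_{\mathrm{C}}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\M{\mathcal{M}}
\def\TV{\mathrm{TV}}

\title{The Value of Past Information in Controlled Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Causal control of the observations can outperform open-loop control in testing among $M$ hypotheses. We determine how large the advantage can be, and how often the controller must look at its data to obtain it. The supremum over all models of the ratio of the causal to the open-loop error exponent is exactly $\binom M2$. When the controls are chosen in $k\le M$ open-loop stages, the supremum is, up to absolute constants,
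$M^{1+1/(2^k-1)}/(1+(k-\log_2\log_2M)^+)$.
Thus order $M$ stages are necessary and sufficient to guarantee a fixed fraction of the causal exponent. At a fixed error probability a different law holds. The price of $k$ stages is $M^{1/k}$ up to logarithmic factors, and one policy, greedy maximization of mutual information, attains it for all bounded losses at once. With full feedback and $O(r\epsilon^{-2}\log M)$ samples, this policy comes within $\epsilon$ of the Bayes risk of every causal policy with $r$ samples. That guarantee holds for arbitrary noise, even when experiments cannot be repeated, and its order is optimal among policies that do not depend on the loss.
\end{abstract}

\section{Introduction}

In controlled sensing, a decision-maker selects the experiment that produces each observation. Open-loop control fixes all experiments in advance, whereas causal control selects each one in the light of everything seen so far. Between the two lies control in stages, where the experiments of a stage are committed together. This is the usual situation when sensors report in batches or assays run in parallel.

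Nitinawarat, Atia and Veeravalli \cite{nav} showed that past information does not improve the error exponent for two hypotheses, and that it can do so for three. In their example the improvement is a factor of at most $3/2$. This leaves three basic questions. How much can past information be worth? How many rounds of feedback are needed to collect that value? Can one simple function of the posterior serve as the control policy, whatever inference is to be made at the end?

We answer these questions for a fixed sample size in two regimes, that of error exponents and that of a fixed error probability.

\subsection{Relationship to Prior Work}

For two hypotheses, the equality of the causal and open-loop exponents is proved in \cite{hayashi,nav}. For more hypotheses, \cite{nav} computes the open-loop exponent and bounds the causal one, and its example builds on Berlekamp's work on feedback coding \cite{berlekamp}. Naghshvar and Javidi \cite{nj} bound the gains from adaptivity and from sequential stopping in a given model. For best-arm identification, Komiyama, Tsuchiya and Honda \cite{kth} express the optimal exponent as a limit over batched policies as the number of batches grows. We know of no earlier determination of the worst-case loss in exponent for a given number of stages.

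The power $1+1/(2^k-1)$ is familiar from finding a maximum with $k$ rounds of comparisons \cite{valiant,hh}. We borrow the tournament and the Tur\'an-type adversary from that work. Comparisons alone do not give our result, because even a fully adaptive algorithm needs $M-1$ of them. For the converse we construct models in which a causal controller is faster by a further factor of order $M$, through experiments that a staged controller cannot exploit. For achievability with many stages we use the weights of a bandit algorithm of Audibert and Bubeck \cite{ab}.

Choosing the experiment with the largest expected information goes back to Lindley \cite{lindley}. Its batch version is used in \cite{batchbald}, and the diminishing-returns property that we need is from \cite{kg}. The closest guarantee is that of Chen, Hassani, Karbasi and Krause \cite{chkk}, who allow experiments that cannot be repeated. Their bound on the information gathered depends on a separability parameter of the noise, and they show that such a parameter is needed in a bound of that form. We give the greedy policy more samples and measure Bayes risk, and no parameter of the noise remains.

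Gan, Jia and Li \cite{gjl} approximate the optimal sequential identification cost within a factor that also depends on separation. Guarantees with a factor $\log M$, for algorithms tailored to a given task, appear in \cite{pz,fkqr}. We share with these two papers the idea of running the competing policy on uninformative data. A tradeoff of the form $M^{1/k}$ for noiseless scenario problems is due to Ghuge, Gupta and Nagarajan \cite{ggn}.

\subsection{Paper Outline}

Section \ref{s:pre} fixes the model. Sections \ref{s:exp} and \ref{s:fix} state the results in the two regimes. Section \ref{s:ex} gives the example that attains $\binom M2$. Sections \ref{s:disc} and \ref{s:conc} contain a discussion and conclusions. The remaining proofs are in the Appendix.

\section{Preliminaries}\label{s:pre}

The hypotheses form the set $\M=\{0,\dots,M-1\}$, $M\ge2$, and the controls form a finite set $\mathcal U$. Under hypothesis $i$ and control $u$, the observation has density $p_i^u$ with respect to a measure $\mu_u$, and is conditionally independent of the past. We omit $\mu_u$ from integrals. Logarithms are natural unless a base is shown, and $x^+=\max(x,0)$.

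A \emph{causal} policy chooses each control from past data and external randomness. A \emph{$k$-stage} policy takes its observations in at most $k$ consecutive blocks. The length and the controls of a block may depend on earlier blocks and on external randomness only. A \emph{test} with $n$ samples is a policy that takes at most $n$ observations, together with a decision rule.

Let $e_k(n)$ be the infimum of the maximal error probability over $k$-stage tests with $n$ samples, and put
\[
\beta_k=\limsup_{n\to\infty}-\tfrac1n\log e_k(n).
\]
Define $\bC$ in the same way over causal tests. Then $\bOL=\beta_1\le\beta_2\le\dots\le\bC$.

In Section \ref{s:exp} we assume, as in \cite{nav}, that the log-likelihood ratios have finite second moments. In particular, the densities for a given control have a common support. Section \ref{s:fix} needs no such assumption.

We use two results of \cite{nav}. Write $C(p,p')=\max_{0\le s\le1}-\log\int p^sp'^{\,1-s}$ for the Chernoff information. Theorem 1 there implies, for $M>2$,
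\begin{equation}\label{e:ol}
\bOL\le\max_q\min_{i\ne j}\sum_uq(u)\,C(p_i^u,p_j^u),
\end{equation}
where $q$ ranges over pmfs on $\mathcal U$. Proposition 1 and the upper bound of Theorem 2 there, both valid for general alphabets, give
\begin{equation}\label{e:pair}
\bC\le\bar\beta\triangleq\min_{i\ne j}\max_uC(p_i^u,p_j^u).
\end{equation}

\section{Error Exponent Setting}\label{s:exp}

The quantity of interest is
\[
\Gamma_k(M)=\sup\,\bC/\beta_k,
\]
where the supremum is over all models with $M$ hypotheses and $\bC>0$. The contributions of this section are the following.
\begin{itemize}
\item We find $\Gamma_1(M)$ exactly.
\item We find $\Gamma_k(M)$ up to absolute constants for all $k\le M$.
\item We give a test with $24M$ stages that attains a fixed fraction of $\bC$ in every model.
\end{itemize}

\subsection{Open-loop Control}

\begin{theorem}\label{t:one}
For every $M\ge2$, $\ \Gamma_1(M)=\binom M2$. The same supremum is obtained with $\beta_2$ in place of $\bC$.
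\end{theorem}

\subsection{Control in $k$ Stages}

\begin{theorem}\label{t:main}
There are absolute constants $c_1,c_2>0$ such that, for all $M\ge2$ and $1\le k\le M$,
\begin{equation}\label{e:main}
c_1F_k(M)\le\Gamma_k(M)\le c_2F_k(M),\qquad
F_k(M)\triangleq\frac{M^{1+1/(2^k-1)}}{1+(k-\log_2\log_2M)^+}.
\end{equation}
The lower bound holds already for finite observation alphabets.
\end{theorem}

\begin{remark}
One, two and three stages lose factors of order $M^2$, $M^{4/3}$ and $M^{8/7}$. The loss falls to order $M$ at about $\log_2\log_2M$ stages. From twice that number on, it is of order $M/k$.
\end{remark}

The upper bound for large $k$ rests on the following test. Let $\Lambda$ be the set of pmfs $\lambda$ on $\M$ with $\max_i\lambda_i\le1/2$, and define
\[
\phi_u(\lambda)=-\log\int\prod_i(p_i^u)^{\lambda_i},\qquad
\gamma=\inf_{\lambda\in\Lambda}\max_u\phi_u(\lambda).
\]
Suppose that $\gamma>0$. Fix integers $g\ge2$ and $t\ge1$, and a set of at most $g$ hypotheses. Each starts alive, with score $X_i=0$. While at least two are alive, perform the following stage.
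\begin{enumerate}
\item Give each living hypothesis the weight
\begin{equation}\label{e:w}
\lambda_i=g\big/\max\big(X_i-z,\sqrt{2g}\,\big)^2,
\end{equation}
with $z\in\mathbb R$ chosen so that the weights sum to one. All other weights are zero, so $\lambda\in\Lambda$.
\item Choose $u$ with $\phi_u(\lambda)\ge\gamma$, and observe $Y_1,\dots,Y_t$ under it.
\item Let $q=e^{\phi_u(\lambda)}\prod_i(p_i^u)^{\lambda_i}$, which is a density. To each living score add
\[
x_i=\frac1{t\gamma}\Big(\sum_{m=1}^t\log\frac{q(Y_m)}{p_i^u(Y_m)}\Big)^+,
\]
and eliminate every hypothesis whose score has reached $g$.
\end{enumerate}
The decision is the last living hypothesis, and is arbitrary if there is none.

\begin{proposition}\label{p:elim}
In every model $\bC\le2\gamma$. The test above ends within $24g$ stages. Under each hypothesis in the set, it errs with probability at most $2^{24g}e^{-gt\gamma}$. Consequently,
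\begin{equation}\label{e:gam}
\gamma/24\le\beta_{24M}\le\bC\le2\gamma.
\end{equation}
\end{proposition}

\section{Fixed Error Probability Setting}\label{s:fix}

Now let the true hypothesis $\Theta$ have a prior $\pi$. An inference task is a loss $\ell:\M\times\mathcal A\to[0,1]$, with $\mathcal A$ a finite set of actions. This covers simple and composite testing, and estimation to a given accuracy. Let $R^*_\ell(r)$ be the infimum of the Bayes risk over causal policies with $r$ samples, which may be designed for $\ell$. The contributions of this section are the following.
\begin{itemize}
\item We show that one pure stationary policy competes with $R_\ell^*(r)$ for all $\ell$ and $r$.
\item We show that its $k$-stage version does so at a price of about $M^{1/k}$.
\item We give matching lower bounds.
\end{itemize}

\subsection{The Information-Greedy Policy}

For a pmf $\rho$ on $\M$, let
\[
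q_\rho^u=\sum_i\rho_ip_i^u,\qquad I_u(\rho)=\sum_i\rho_iD(p_i^u\|q_\rho^u).
\]
In this subsection only, control $u$ may be used at most $m_u\le\infty$ times. The limits also apply in the definition of $R_\ell^*(r)$. The case $m_u=1$ is that of experiments that cannot be repeated.

The \emph{greedy policy} uses an available control that maximizes $I_u$ at the current posterior, and idles if none is available. Let $R_\ell(n)$ be the risk of the Bayes decision after $n$ steps. Let $J_n\le\log M$ be the mutual information between $\Theta$ and the data at that time.

\begin{theorem}\label{t:greedy}
For every model, prior and loss, and all $r,n\ge1$,
\begin{equation}\label{e:greedy}
\sqrt{R_\ell(n)}\le\sqrt{R_\ell^*(r)}+\sqrt{8rJ_n/n}.
\end{equation}
In particular, for $0<\epsilon\le1$ and $n\ge72\,r\epsilon^{-2}\log M$, we have $R_\ell(n)\le R^*_\ell(r)+\epsilon$ for all $\ell$ simultaneously.
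\end{theorem}

\begin{corollary}\label{c:small}
Suppose that some causal test with $r$ samples identifies $\Theta$ with average error probability at most $\delta<1/2$. Then the greedy policy attains error probability at most $2\delta$ with $O(r\log(M/\delta)\log(1/\delta))$ samples.
\end{corollary}

\begin{remark}
Theorem \ref{t:greedy} is an approximate separation principle: the controller needs neither the task nor the horizon. For a finite observation alphabet $\mathcal Y$, a step costs $O(M|\mathcal U||\mathcal Y|)$ operations.
\end{remark}

\subsection{Control in $k$ Stages}

The \emph{$k$-stage greedy policy} builds each stage as a list of $b$ controls. It repeatedly appends a control whose observation has the largest conditional mutual information with $\Theta$, given the still unseen observations of the controls already listed. These quantities are computed under the posterior at the start of the stage.

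\begin{theorem}\label{t:batch}
Let $0<\epsilon\le1$ and
\begin{equation}\label{e:b}
b\ge(63k/\epsilon^2)^3\,(3M/\epsilon)^{1/k}\,r\log M.
\end{equation}
For every model, prior and loss, the $k$-stage greedy policy followed by the Bayes decision has risk at most $R_\ell^*(r)+\epsilon$.
\end{theorem}

\begin{remark}
The risk vectors of randomized $k$-stage tests form a convex subset of $\mathbb R^M$, and Theorem \ref{t:batch} holds for every prior. By the minimax theorem, $e_k(kb)$ therefore exceeds the best maximal error probability of causal tests with $r$ samples by at most $\epsilon$.
\end{remark}

\subsection{Optimality}

\begin{proposition}\label{p:low}
(a) Let $M$ be a power of two, $r\ge1$ and $0<\epsilon\le1/6$. There is a Gaussian model with uniform prior in which the following holds. If one causal policy with $n$ samples has Bayes risk at most $R^*_\ell(r)+\epsilon$ for every $\ell$, then
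\[
n\ge\frac{r\log(16\epsilon^4M)}{36\epsilon^2}.
\]
(b) Let $M=2B^k$ with $B$ an integer. There is a model with uniform prior in which $k+1$ causally chosen samples identify $\Theta$ without error, while every $k$-stage test with error probability at most $1/4$ needs at least $B/4$ samples.
\end{proposition}

Thus Theorem \ref{t:greedy} has the optimal order in $r$, $M$ and $\epsilon$ when $M^{-1/5}\le\epsilon\le1/6$. The power $M^{1/k}$ in Theorem \ref{t:batch} cannot be lowered, even by a policy that knows the task.

\section{Example}\label{s:ex}

This example proves the lower bound in Theorem \ref{t:one}. The case $M=2$ is trivial, so let $M\ge3$. We take a parameter $E\to\infty$, and terms $O(1)$ may depend on $M$. There are two kinds of control.
\begin{itemize}
\item A \emph{screening} control returns a pair of hypotheses. Under $i$, a pair has probability proportional to $1$ if it contains $i$, and to $e^{-E^2}$ otherwise.
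\item For each pair $\{i,j\}$, a \emph{duel} returns $i$ or $j$. If the true hypothesis is in the pair, it is returned with probability $1/(1+e^{-E})$. Otherwise the outcome is uniform.
\end{itemize}

Fix $i\ne j$. Under screening, the outcome $\{i,j\}$ has probability at least $1/\binom M2$ under both hypotheses. Under any duel other than their own, some outcome has probability at least $1/2$ under both. So each of these controls has Chernoff information $O(1)$ for this pair, while their own duel has $E/2+O(1)$. Every $q$ gives some duel a weight of at most $1/\binom M2$. Hence \eqref{e:ol} yields
\[
\bOL\le\frac{E}{2\binom M2}+O(1).
\]

Now use two stages. Screen $n_1=\lceil3n/E\rceil$ times, keep the two hypotheses named most often, and spend the remaining samples on their duel. If the true hypothesis is not kept, two others are named at least as often as it is. Since $2n_1$ names are returned in all, it is then missing from at least $n_1/3$ outcomes. This has probability at most $2^{n_1}(M^2e^{-E^2})^{n_1/3}$, which has exponent $E-o(1)$ in $n$. The duel has exponent $(1-3/E)(E/2+O(1))$. Therefore $\beta_2\ge E/2-O(1)$, and $\liminf_{E\to\infty}\beta_2/\bOL\ge\binom M2$.

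\section{Discussion}\label{s:disc}

The two regimes differ in which outcomes matter. At a fixed error probability only typical outcomes count. A controller can then anticipate what a causal policy would do by averaging over its posterior. The error exponent also counts outcomes that are unlikely, provided they are much more likely than an outright false report. These behave as if chosen by an adversary who has seen the whole stage, and the converse in Theorem \ref{t:main} exploits this.

The results concern the worst model for each $M$, and they locate $\bC$ in a given model only up to the constants in \eqref{e:gam}. The models in the converse of Theorem \ref{t:main} have alphabets that grow at least exponentially with $M$. We do not know the order of $\Gamma_k(M)$ for a bounded observation alphabet. We have not optimized the absolute constants, or the powers of $k$, $\log M$ and $1/\epsilon$ in \eqref{e:b}.

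\section{Conclusions}\label{s:conc}

We determined the worst-case value of past information in controlled sensing with a fixed sample size. For the error exponent it is exactly $\binom M2$, and Theorem \ref{t:main} gives the value of each number of stages up to constants. At a fixed error probability, $k$ stages cost about $M^{1/k}$. In that regime greedy maximization of information is near-optimal for all bounded losses at once.

\appendix

\subsection{Proofs of Results in Section \ref{s:exp}}

\subsubsection{Proof of Proposition \ref{p:elim}}

Fix $\lambda\in\Lambda$ and a causal test with maximal error probability $\delta$. We may assume that it takes exactly $n$ samples. Let $P_i$ be the density of its transcript under $i$. The factors due to the policy are common to all $i$. Integrating out the observations from the last to the first therefore gives
\[
\int\prod_iP_i^{\lambda_i}\ge e^{-n\max_u\phi_u(\lambda)}.
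\]
By H\"older's inequality on each decision region, the left side is at most
\[
\sum_j\prod_i\P_i\{\text{decide }j\}^{\lambda_i}\le\sum_j\delta^{1-\lambda_j}\le M\sqrt\delta.
\]
Hence $\bC\le2\gamma$.

Next consider the error probability of the proposed test. In each stage, conditionally on the past,
\[
\E_i\,e^{t\gamma x_i}\le1+\E_i\prod_m\frac{q(Y_m)}{p_i^u(Y_m)}\le2.
\]
By Markov's inequality, the true hypothesis is eliminated within $24g$ stages with probability at most $2^{24g}e^{-gt\gamma}$.

It remains to bound the number of stages. Since $\sum_i\lambda_i\log(q/p_i^u)=\phi_u(\lambda)$ on the common support, every outcome of a stage satisfies
\begin{equation}\label{e:prog}
\sum_i\lambda_ix_i\ge1,\qquad x_i\ge0.
\end{equation}
Put $v_0=\sqrt{2g}$. Let $\psi(v)=g/v$ for $v\ge v_0$, and $\psi(v)=v_0-v/2$ for $v\le v_0$. This function is positive and convex. It satisfies $\psi(v)\ge-v/2$ and $-\psi'(v)=g/\max(v,v_0)^2$. While at least two hypotheses are alive, define
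\[
\Psi=\max_z\Big\{z-\sum_{i\text{ alive}}\psi(X_i-z)\Big\}.
\]
The sum of the weights \eqref{e:w} is continuous in $z$. It tends to $0$ as $z\to-\infty$ and is at least $1$ for large $z$. So the $z$ of Step 1 exists, and by concavity it attains the maximum.

Taking $z=-g$ shows that initially $\Psi\ge-2g$. If $i$ and $j$ are distinct and alive, then $\psi(v)\ge-v/2$ gives $\Psi\le(X_i+X_j)/2<g$.

Consider one stage. We have $z\ge-g$, since otherwise every weight would be less than $1/g$. Thus $\bar v_i\triangleq\max(X_i-z,v_0)\le2g$, and so $\lambda_i\bar v_i=g/\bar v_i\ge1/2$. On the interval of length $\bar v_i$ that starts at $X_i-z$, we have $-\psi'\ge\lambda_i/4$. Therefore
\[
\psi(X_i-z)-\psi(X_i+x_i-z)\ge\tfrac14\lambda_i\min(x_i,\bar v_i)\ge\tfrac14\min(\lambda_ix_i,\tfrac12).
\]
By \eqref{e:prog}, these terms sum to at least $1/8$. Eliminating a hypothesis removes a positive term $\psi$. Hence $\Psi$ rises by at least $1/8$ in every stage that leaves two hypotheses alive, and there are fewer than $24g$ such stages.

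Taking $g=M$ and $t=\lfloor n/(24M)\rfloor$ gives \eqref{e:gam}, which is trivial if $\gamma=0$. \hfill$\blacksquare$

\subsubsection{The Upper Bounds in Theorems \ref{t:one} and \ref{t:main}}

A \emph{match} between $i$ and $j$ is a likelihood ratio test on $t$ fresh samples of a control that maximizes $C(p_i^u,p_j^u)$. The true hypothesis loses a given match with probability at most $e^{-t\bar\beta}$. Suppose that a scheme plays at most $N$ matches and selects the true hypothesis whenever it loses none. With $t=\lfloor n/N\rfloor$, its exponent is at least $\bar\beta/N$, which is at least $\bC/N$ by \eqref{e:pair}. Playing all pairs in one stage gives $\Gamma_1(M)\le\binom M2$. With Section \ref{s:ex}, this proves Theorem \ref{t:one}.

For $k$ stages, let $a=\lceil M^{1/(2^k-1)}\rceil$ and $g_l=2a^{2^{l-1}}$. In stage $l$, split the candidates into as few groups of size at most $g_l$ as possible, and play all matches within each group. From each group keep an unbeaten candidate, or an arbitrary one if all are beaten.

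Stage $l$ starts with $\lceil M/\Pi_l\rceil$ candidates, where
\[
\Pi_l=g_1\cdots g_{l-1}=2^{l-1}a^{2^{l-1}-1}.
\]
Since $\Pi_{k+1}\ge M$, one candidate remains at the end. If stage $l$ starts with at least two candidates, it starts with at most $2M/\Pi_l$. It then plays at most $Mg_l/\Pi_l=2^{2-l}Ma$ matches. The total is at most $4Ma$, so
\begin{equation}\label{e:tour}
\Gamma_k(M)\le4Ma\le8M^{1+1/(2^k-1)}.
\end{equation}

Let $k_1=\lceil\log_2\log_2M\rceil+1$, so that $M^{1/(2^{k_1}-1)}\le2$. If $k-k_1<48$, the denominator of $F_k(M)$ is at most $51$, and \eqref{e:tour} suffices.

Otherwise put $g=\lfloor(k-k_1)/24\rfloor\ge2$. Split $\M$ into $G=\lceil M/g\rceil\le2M/g$ groups of size at most $g$. Run the test of Proposition \ref{p:elim} on all groups in parallel, allowing each $n/(2G)$ samples. This takes at most $k-k_1$ stages. The true hypothesis wins its group with error exponent at least $\gamma/(48G)\ge\bC/(96G)$.

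Use the other $n/2$ samples for a $k_1$-stage tournament among the $G$ winners. It has at most $16G$ matches, so its exponent is at least $\bC/(32G)$. Hence $\Gamma_k(M)\le192M/g$, which is at most a constant times $F_k(M)$. \hfill$\blacksquare$

\subsubsection{The Lower Bound in Theorem \ref{t:main}}

Since $\Gamma_k(M)\ge1$, we may assume that $M\ge128$.

\emph{The model.} Fix $0<f\le1/16$ and $E>0$. Let $\mathcal U$ be a finite subset of $\Lambda$ such that every point of $\Lambda$ is within $\ell_1$-distance $f/2$ of a point of $\mathcal U$. Under control $u$, the observation is a set $D\subseteq\M$ with $u(D)\ge f$, to be read as a list of rejected hypotheses. On such sets, let
\[
p_i^u(D)=e^{-E\mathbf 1\{i\in D\}}/Z_i^u.
\]
The set $\M\setminus\{i\}$ is a possible observation, so $1\le Z_i^u\le2^M$.

Given $\lambda\in\Lambda$, choose $u$ within distance $f/2$ of it. Every possible $D$ then has $\lambda(D)\ge f/2$, so $\phi_u(\lambda)\ge fE/2-M\log2$. By \eqref{e:gam},
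\begin{equation}\label{e:fast}
\bC\ge(fE/2-M\log2)/24.
\end{equation}

Define the \emph{penalty} of $i$ along a sequence of observations as the number of them that contain $i$. Suppose that every deterministic $k$-stage test with $n$ samples admits a sequence along which two hypotheses have penalty at most $\kappa n$. That sequence has probability at least $2^{-Mn}e^{-E\kappa n}$ under both, and the test is wrong for one of them. This bounds the sum of the error probabilities from below. By averaging, the bound extends to randomized tests. Hence
\begin{equation}\label{e:slow}
\beta_k\le E\kappa+M\log2.
\end{equation}
Letting $E\to\infty$ in \eqref{e:fast} and \eqref{e:slow} gives
\begin{equation}\label{e:ratio}
\Gamma_k(M)\ge f/(48\kappa).
\end{equation}

\emph{Protecting a set.} For $B\subseteq\M$ and a control $u$, form an observation $D$ as follows. Take $\M\setminus B$, and add elements of $B$ in decreasing order of weight $u_i$ until $u(D)\ge f$. Let $\tau(u,B)$ be the number of elements added.

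\begin{lemma}\label{l:prot}
Let $S\subseteq\M$, and let $B$ contain each element of $S$ independently with probability $p$. For every $u\in\Lambda$:
\begin{itemize}
\item[(a)] if $p\le1/8$, then $\E\,\tau(u,B)\le80p^2$;
\item[(b)] if $p=1-4f$, then $\E\,\tau(u,B)\le2$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Suppose that $\tau\ge j\ge1$. After the $j-1$ heaviest elements of $B$ are removed, the rest have total weight above $1-f\ge3/4$. Each of them has weight at most $w=1/\max(j,2)$. Put $s=1+\lfloor1/(2w)\rfloor$. The sum of $u_{i_1}\cdots u_{i_s}$ over ordered $s$-tuples of distinct elements of $B$ is then at least
\[
\prod_{m=0}^{s-1}(3/4-mw)\ge4^{-s}.
\]
The expectation of this sum is at most $p^s$, so $\P\{\tau\ge j\}\le(4p)^s$. We have $s=2$ for $j=1,2,3$, and each larger value of $s$ occurs for two values of $j$. Thus
\[
\E\tau\le3(4p)^2+2\sum_{s\ge3}(4p)^s\le80p^2.
\]

(b) Let $j\ge1$, and call an element light if its weight is less than $w=f/j$. Suppose that $\tau\ge j+1$. Then $\M\setminus B$ and the $j$ heaviest elements of $B$ together weigh less than $f$. So the $j$th heaviest element of $B$ is light, and the elements of $\M$ that are not light weigh less than $f$ in total. This last condition depends only on $u$. If it fails, then $\P\{\tau\ge j+1\}=0$.

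If it holds, the light elements weigh more than $3/4$. They lie outside $B$ independently, each with probability at least $4f$. Let $W$ be the weight of the light elements outside $B$. Since $1-e^{-x}\ge(1-e^{-1})x$ on $[0,1]$, we get $\E e^{-W/w}\le e^{-3(1-e^{-1})j}$. Therefore
\[
\P\{\tau\ge j+1\}\le\P\{W<f\}\le e^{j}e^{-3(1-e^{-1})j}\le2^{-j}.
\]
Summing over $j$ gives $\E\tau\le2$.
\end{IEEEproof}

\emph{The sequence of observations.} Let $k^*\ge1$ be the largest integer with $32^{2^{k^*}-1}\le M/4$. Its maximality gives
\begin{equation}\label{e:kstar}
k^*>\log_2\log_2M-4,\qquad M^{1/(2^k-1)}\le128\ \text{ for }k>k^*.
\end{equation}
Put $K_2=\min(k,k^*)$, $K_1=k-K_2$ and $f=1/(16\max(K_1,1))$.

Fix a deterministic $k$-stage test. We maintain a set $S$, initially $\M$. When the test announces the $n_l$ controls of stage $l$, we choose $B\subseteq S$ and answer all of them by protecting $B$. The members of $B$ then receive a total penalty $T_l$, which is the sum of $\tau(u,B)$ over these controls. Empty stages are skipped.

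In each of the first $K_1$ stages, Lemma \ref{l:prot}(b) shows by averaging that some $B$ satisfies
\[
|B|-\frac M{8n}T_l\ge|S|-4fM-\frac{Mn_l}{4n}.
\]
Use this $B$, and replace $S$ by it. Summing over these stages, we end with
\[
|S|-\frac M{8n}\sum_lT_l\ge M-\frac M4-\frac M4=\frac M2.
\]
So at least $M/2$ members of $S$ have penalty at most $8n/M$. Retain only these. If $K_1=0$, there is no penalty so far.

For the last $K_2$ stages, define $m$ by
\[
320m=\frac M2\Big(\frac M4\Big)^{1/(2^{K_2}-1)}.
\]
Since $K_2\le k^*$, we have $m\ge M/20$. If $|S|=x$ at the start of such a stage, take $p=x/(160m)\le1/8$. By Lemma \ref{l:prot}(a), some $B$ satisfies
\[
|B|-\frac{mT_l}{n_l}\ge px-80p^2m=\frac{x^2}{320m}.
\]
Use this $B$. Replace $S$ by those members of $B$ whose penalty in this stage is at most $n_l/m$. There are at least $x^2/(320m)$ of them. After $K_2$ such stages,
\[
|S|\ge\frac M2\Big(\frac{M/2}{320m}\Big)^{2^{K_2}-1}=2,
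\]
and each member of $S$ has received an additional penalty of at most $n/m$.

If $k\le k^*$, we may take $\kappa=1/m$ in \eqref{e:ratio}, with $f=1/16$ and $m\ge M^{1+1/(2^k-1)}/2560$. If $k>k^*$, we may take $\kappa=8/M+1/m\le28/M$, with $f=1/(16(k-k^*))$. By \eqref{e:kstar}, in both cases $\Gamma_k(M)\ge c_1F_k(M)$ for an absolute constant $c_1>0$. \hfill$\blacksquare$

\subsection{Proofs of Results in Section \ref{s:fix}}

\subsubsection{A Bound on the Information of a Causal Policy}

Let $h(p,q)=1-\int\sqrt{pq}$. We use the standard relations
\[
2h(p,q)=\|\sqrt p-\sqrt q\|_2^2,\qquad 2h(p,q)\le D(p\|q),\qquad \TV(p,q)\le\sqrt{2h(p,q)},
\]
where $\TV$ is the total variation distance. The next lemma follows from a known subadditivity property of $h$ \cite{jayram,fkqr}. We include a proof for completeness.

\begin{lemma}\label{l:hel}
Consider a causal policy that takes a bounded number $N$ of observations. Let $\P_i$ be the law of its transcript under hypothesis $i$. Let $\Q$ be the law when each observation under control $u$ is drawn afresh from $q_\rho^u$. Then
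\[
\sum_i\rho_i\,h(\P_i,\Q)\le4\,\E_\Q\sum_{t\le N}I_{U_t}(\rho).
\]
\end{lemma}

\begin{IEEEproof}
All expectations are under $\Q$. Fix $i$, and put
\[
h_t=h(p_i^{U_t},q_\rho^{U_t}),\qquad \Delta=\E\sum_{t\le N}h_t,\qquad
L_t=\prod_{s\le t}\frac{p_i^{U_s}(Y_s)}{q_\rho^{U_s}(Y_s)}.
\]
Let $\sigma$ be the minimum of $N$ and the first time at which $L_t>9$. Then
\[
1-\E\sqrt{L_\sigma}=\E\sum_{t\le\sigma}\sqrt{L_{t-1}}\,h_t\le3\Delta.
\]
Since $\E L_\sigma\le1$, it follows that $\E(\sqrt{L_\sigma}-1)^2\le6\Delta$. For $x\ge3$ we have $x\le\frac34(x-1)^2$. Hence
\[
h(\P_i,\Q)=1-\E\sqrt{L_N}\le1-\E\sqrt{L_\sigma}+\E\big[\sqrt{L_\sigma};\,L_\sigma>9\big]\le8\Delta.
\]
Now average over $i$, and use $\sum_i\rho_ih(p_i^u,q_\rho^u)\le I_u(\rho)/2$.
\end{IEEEproof}

\subsubsection{Proofs of Theorem \ref{t:greedy} and Corollary \ref{c:small}}

Fix a competing test with $r$ samples and risk $R$. Realize it and the greedy policy on one table of observations $Y_{u,m}$, $m\le m_u$, which are independent given $\Theta$. Each policy reads $Y_{u,m}$ on its $m$th use of $u$.

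Condition on the greedy history at time $t$. Let $\rho$ be the posterior, and let $\theta_t$ be the largest $I_u(\rho)$ over available controls, or zero if there are none. Given this history and $\Theta$, the unread entries are independent and have their original laws. Every unread entry belongs to an available control.

The competitor therefore acts as a policy that knows the entries already read and takes at most $r$ fresh observations from available controls. Compare two conditional laws of $\Theta$ and its transcript: the true law $\rho_i\P_i$, and the product law $\rho_i\Q$ of Lemma \ref{l:hel}. By that lemma, the square roots of their densities are within $\sqrt{8r\theta_t}$ in $L^2$.

Under the product law, the competitor's action is independent of $\Theta$. Its expected loss is then at least $a_t=\min_a\sum_i\rho_i\ell(i,a)$. Let $c_t$ be its conditional expected loss under the true law. Since $0\le\ell\le1$, the triangle inequality in $L^2$ gives
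\[
\sqrt{a_t}\le\sqrt{c_t}+\sqrt{8r\theta_t}.
\]
We have $\E a_t=R_\ell(t)$ and $\E c_t=R$. Minkowski's inequality, followed by the infimum over competitors, yields
\begin{equation}\label{e:step}
\sqrt{R_\ell(t)}\le\sqrt{R^*_\ell(r)}+\sqrt{8r\,\E\theta_t}.
\end{equation}
The chain rule for mutual information gives $\sum_{t<n}\E\theta_t=J_n$. So some $t<n$ has $\E\theta_t\le J_n/n$. Since $R_\ell(n)\le R_\ell(t)$, this proves \eqref{e:greedy}. For the stated $n$, the last term of \eqref{e:greedy} is at most $\epsilon/3$, and squaring gives the second assertion.

For the corollary, let $\ell$ be the zero-one loss, and suppose that $R_\ell(t_0)\ge\delta$. By Fano's inequality,
\[
\sum_{t\ge t_0}\E\theta_t\le R_\ell(t_0)\log(eM/\delta).
\]
Apply \eqref{e:step} at the best time among the next $n_0=\lceil128\,r\log(eM/\delta)\rceil$ steps. This gives
\[
\sqrt{R_\ell(t_0+n_0)}\le\sqrt\delta+\tfrac14\sqrt{R_\ell(t_0)}.
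\]
After $s$ such blocks, the square root of the error probability is at most $\frac43\sqrt\delta+4^{-s}$. This is at most $\sqrt{2\delta}$ for some $s=O(\log(1/\delta))$. \hfill$\blacksquare$

\subsubsection{Proof of Theorem \ref{t:batch}}

Let $\rho_l$ be the posterior and $\mathcal F_l$ the history after stage $l$, with $\rho_0=\pi$. If $Y$ and $Y'$ are independent given $\Theta$, then
\[
I(\Theta;Y|Y')=I(\Theta;Y)-I(Y;Y').
\]
So the conditional information of a control can only decrease as the list grows. Its final value is at most each of the $b$ greedy increments, and these sum to at most $\log M$. Hence, for every $u$,
\begin{equation}\label{e:resid}
\E[I_u(\rho_l)\mid\mathcal F_{l-1}]\le(\log M)/b.
\end{equation}

Fix a competing test with $r$ samples and risk $R$. Let $\P_i$ be the law of an independent run of it under $i$. Let $\Q_l$ be the law of a run fed from $q^u_{\rho_l}$. Put $\eta=\epsilon^2/(63k)$ and $K=(3M/\epsilon)^{1/k}$, and define
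\[
d_l=\sum_i\rho_l(i)\TV(\P_i,\Q_l),\qquad G_l=\{i:\rho_l(i)\le K\rho_{l-1}(i)\}.
\]
We first show that
\begin{equation}\label{e:key}
\E[\rho_l(G_l)\,d_l]\le7\eta.
\end{equation}

Condition on $\mathcal F_l$. Let $A$ be the event that the competitor's controls satisfy $\sum_{t\le r}I_{U_t}(\rho_l)>\eta^2$. Stop the competitor after it selects, but before it executes, the first control that takes the running sum above $\eta^2$. Let $v_i$ be the total variation distance between the laws of this stopped transcript under $\P_i$ and $\Q_l$. By Lemma \ref{l:hel} and Jensen's inequality,
\[
\sum_i\rho_l(i)v_i\le\sqrt8\,\eta\le3\eta.
\]
The stopped transcript determines whether $A$ occurs, and it equals the full transcript outside $A$. Consequently,
\[
\TV(\P_i,\Q_l)\le v_i+\Q_l(A),\qquad \Q_l(A)\le\P_i(A)+v_i.
\]
Average the first inequality over all $i$. Sum the second over $i\in G_l$ with weights $\rho_l(i)$. Together with Markov's inequality, this gives
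\[
\rho_l(G_l)\,d_l\le6\eta+K\sum_i\rho_{l-1}(i)\P_i(A)\le6\eta+\frac K{\eta^2}\sum_un_uI_u(\rho_l).
\]
Here $n_u$ is the expected number of uses of $u$ by the competitor under the prior $\rho_{l-1}$. These numbers are $\mathcal F_{l-1}$-measurable and sum to at most $r$. By \eqref{e:resid} and \eqref{e:b}, the last term has expectation at most $Kr\log M/(b\eta^2)\le\eta$. This proves \eqref{e:key}.

If $\Theta$ lies in none of $G_1,\dots,G_k$, then $1\ge\rho_k(\Theta)>K^k\pi(\Theta)$. This has probability at most $MK^{-k}=\epsilon/3$. Let $\sigma$ be the first stage with $d_l\le\epsilon/3$, or $\infty$ if there is none. Since $\P\{\Theta\in G_l\mid\mathcal F_l\}=\rho_l(G_l)$, inequality \eqref{e:key} gives
\[
\P\{\sigma=\infty\}\le\frac\epsilon3+\sum_{l\le k}\frac3\epsilon\,\E[\rho_l(G_l)d_l]\le\frac{2\epsilon}3.
\]
Consider the decision rule that, when $\sigma\le k$, simulates a transcript from $\Q_\sigma$ and takes the competitor's action. Because $\sigma$ is a stopping time, its risk is at most $R+\epsilon/3+\P\{\sigma=\infty\}\le R+\epsilon$. The Bayes decision after stage $k$ is at least as good. Take the infimum over competitors. \hfill$\blacksquare$

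\subsubsection{Proof of Proposition \ref{p:low}}

(a) Identify both $\M$ and $\mathcal U$ with $\{0,1\}^d$, where $M=2^d$. Let $p_i^u$ be Gaussian with unit variance and mean $\mu(-1)^{\langle u,i\rangle}$, where $\mu=6\epsilon/\sqrt r$. For each $u$, consider the task of guessing $(-1)^{\langle u,\Theta\rangle}$. Repeating control $u$ for $r$ samples gives risk $1-\Phi(6\epsilon)\le1/2-2\epsilon$, where $\Phi$ is the standard normal distribution function.

Let $\rho$ be the final posterior of the given policy, and put $\hat\rho(u)=\sum_i\rho_i(-1)^{\langle u,i\rangle}$. Its risk in task $u$ is $(1-\E|\hat\rho(u)|)/2$. So $\E|\hat\rho(u)|\ge2\epsilon$ for all $u$. By Parseval's identity,
\[
\E\max_i\rho_i\ge\E\sum_i\rho_i^2=\frac1M\sum_u\E\hat\rho(u)^2\ge4\epsilon^2.
\]
The left side is the probability that the maximum a posteriori estimate $\hat\Theta$ is correct.

Let $\Q$ be the law of the transcript when all observations are standard Gaussian. Then $\E_\Q(d\P_i/d\Q)^2\le e^{n\mu^2}$. By the Cauchy--Schwarz inequality,
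\[
4\epsilon^2\le\frac1M\sum_i\sqrt{e^{n\mu^2}\,\Q\{\hat\Theta=i\}}\le\sqrt{e^{n\mu^2}/M}.
\]
Rearranging gives the claim.

(b) This is the standard pointer-chasing argument. Let $\Theta=(a_1,\dots,a_{k+1})$, where $a_1,\dots,a_k$ take $B$ values and $a_{k+1}$ takes two. A control is a string of length $l$, with $0\le l\le k$. It returns $a_{l+1}$ if it equals $(a_1,\dots,a_l)$, and a blank otherwise. Thus $k+1$ causally chosen controls identify $\Theta$.

Fix a $k$-stage test with $n$ samples, and condition on its external randomness. Consider a modified run in which, at stage $s$, every control of length at least $s$ returns a blank. In this run the controls of stage $s$ depend only on $a_1,\dots,a_{s-1}$. So each control of length at least $s$ is a prefix of $\Theta$ with conditional probability at most $1/B$.

The true and modified runs therefore differ with probability at most $n/B$. The modified run is independent of $a_{k+1}$, so it errs with probability at least $1/2$. The true run then errs with probability at least $1/2-n/B$, and an error probability of at most $1/4$ forces $n\ge B/4$. \hfill$\blacksquare$

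\end{document}
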